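\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\sat}{\mathtt{sat}}
\newcommand{\ps}{\mathtt{ps}}
\newcommand{\Tab}{\mathtt{Tab}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bigoh}{\mathcal{O}}

\title{Solving {\sc MaxSAT} and {\sc \#SAT} on formulas of low $\ps$-width: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
S\ae{}ther, Telle and Vatshelle proved that {\sc \#SAT} and weighted
{\sc MaxSAT} can be solved in time $\bigoh(k^3s(m+n))$ on a CNF formula of
size $s$ with $m$ clauses and $n$ variables, given a branch decomposition of
$\ps$-width $k$. We give a short, self-contained proof. Both problems are
solved by one recursive procedure with a cache. Its recurrence is one
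application of the distributive law, and the width is used only to count
steps. The precisely satisfiable sets are not computed in advance, and no
compatibility conditions between table indices are needed.
\end{abstract}

\section{Introduction}

Two basic questions about a CNF formula go beyond satisfiability. The problem
{\sc \#SAT} asks how many assignments satisfy it, and weighted {\sc MaxSAT}
asks for an assignment whose satisfied clauses have the largest total weight.
Both are hard in general, but become easy on formulas with a suitable
tree-like structure. For {\sc \#SAT} this was shown for incidence graphs of
bounded treewidth (see \cite{SamerSzeider}), bounded modular treewidth
\cite{PSS} and bounded symmetric clique-width \cite{SS}. S\ae{}ther, Telle and
Vatshelle \cite{STV} introduced $\ps$-width, which is polynomially bounded in
all these cases. We give a simpler proof of their main theorem.

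\setcounter{introtheorem}{2}
\begin{introtheorem}[\cite{STV}]
Let $F$ be a formula of size $s$ with $n$ variables and $m$ clauses. If a
branch decomposition of $F$ of $\ps$-width $k$ is supplied, then {\sc \#SAT}
and weighted {\sc MaxSAT} on $F$ can be solved in time $\bigoh(k^3s(m+n))$.
\end{introtheorem}

The proofs known to us follow one plan, based on `expectation from the
outside' \cite{BTV10,BTV11}. A table entry at a node is indexed by two sets of
clauses. One holds the clauses outside the subtree that are satisfied from the
inside. The other holds the clauses inside that are expected to be satisfied
from the outside. The plan has three steps.
\begin{enumerate}
\item[(a)] Two preliminary passes over the tree, each with its own recurrence,
list the sets that can occur.
\item[(b)] Three set equations link the six sets that index entries at a node
and at its two children.
\item[(c)] One verifies that linked entries combine into valid partial
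solutions, that none is missed and, for counting, that none is obtained twice.
This takes care, since one assignment can fit several indices.
\end{enumerate}
In \cite{STV}, step (c) is an exchange argument for {\sc MaxSAT}, followed by
a description of the changes needed for {\sc \#SAT}. Slivovsky and Szeider
\cite{SS} give the counting argument in full, as a series of lemmas on
`shapes'. Bova, Capelli, Mengel and Slivovsky \cite{BCMS} turn the same scheme
into a construction of circuits, and Del Pia \cite{DelPia} has recently
extended it to systems of separable constraints.

In place of an expectation, we give each recursive call an actual assignment
of the variables outside its subtree. A call then evaluates a plain sum, split
over the classes of an equivalence relation. The two halves of a subtree
depend on each other, but within a pair of classes \emph{each half can be
summed while the other is frozen at an arbitrary member of its class}. This is
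Lemma~\ref{lem:product}, and it takes the place of (c). Steps (a) and (b)
disappear: the recursion produces its own arguments, and as these are
assignments there is nothing to check about their consistency.

The ingredients have earlier sources. Grouping assignments by the clauses they
satisfy comes from \cite{PSS,SS,STV}. Computing with representatives, and the
count of triples behind the factor $k^3$, go back to Bui-Xuan, Telle and
Vatshelle \cite{BTV11}. Caching a recursion along a tree is the idea of
Darwiche's recursive conditioning \cite{Darwiche}; see also \cite{BDP}. That
method tries all values of the variables shared by the two halves, which here
could take exponential time. Treating counting and optimization together in a
semiring is standard \cite{AM}. For {\sc \#SAT} our cache holds the same
numbers as the tables of \cite{STV}. What we contribute is a simpler way to
reach these numbers and prove them correct.

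Section~\ref{sec:framework} contains the definitions, and
Section~\ref{sec:dp} the algorithm and its analysis.
Section~\ref{sec:interval} recovers the application to interval orderings, and
Section~\ref{sec:conclusion} closes with two questions.

\section{Framework}\label{sec:framework}

A formula $F$ consists of $m\ge1$ clauses, each a set of literals. Repeated
clauses are regarded as distinct. The number of variables occurring in $F$ is
$n$. The size $s$ is $m$ plus the number of occurrences of literals, so
$m+n\le s$.

An \emph{assignment} gives truth values to some of the variables, and is
\emph{complete} if it gives values to all. We write $\sat(\alpha)$ for the set
of clauses containing a literal that $\alpha$ makes true. The union of
assignments $\alpha,\beta$ with disjoint domains is written $\alpha\beta$, and
\begin{equation}\label{eq:union}
  \sat(\alpha\beta)=\sat(\alpha)\cup\sat(\beta).
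\end{equation}

As in \cite{STV}, the clause weights $w(C)$ of weighted {\sc MaxSAT} are
natural numbers with sum $2^{\bigoh(m)}$. Unit weights give {\sc MaxSAT}.
Running times refer to a random access machine, with arithmetic on counts and
weights charged bit by bit.

\subsection{The \texttt{ps}-width of a decomposition}

A \emph{branch decomposition} of $F$ is a rooted tree whose internal nodes
have two children each, and whose leaves are the variables and clauses of $F$.
It is \emph{linear} if its internal nodes form a path. Let $X_v$ and $\cC_v$
be the sets of variables and clauses in the subtree of a node $v$. An
\emph{inner} assignment at $v$ has domain $X_v$, and an \emph{outer}
assignment at $v$ has all the other variables as its domain. An empty domain
has exactly one assignment.

\begin{itemize}
\item Inner assignments $\alpha,\alpha'$ are \emph{equivalent} if
$\sat(\alpha)\setminus\cC_v=\sat(\alpha')\setminus\cC_v$. We call the
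equivalence classes the \emph{classes} at $v$.
\item The \emph{key} of an outer assignment $\gamma$ is
$\sat(\gamma)\cap\cC_v$.
\end{itemize}
The \emph{$\ps$-width} of the decomposition is the least $k$ such that every
node has at most $k$ classes and at most $k$ keys. This is the definition of
\cite{STV}, where the sets $\sat(\alpha)\setminus\cC_v$ and the keys are
called precisely satisfiable and form the families $\mathtt{PS}(F_v)$ and
$\mathtt{PS}(F_{\overline v})$.

\subsection{The two problems as one sum}

Fix a commutative semiring, and give every leaf two \emph{factors} from it,
one for when its variable or clause is true and one for when it is false. For
a complete assignment $\tau$, let $W_v(\tau)$ be the product of the factors
that $\tau$ selects at the leaves of the subtree of $v$. With $r$ the root, we
want the sum over all complete assignments
\[
  Z=\sum_\tau W_r(\tau).
\]

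For {\sc \#SAT}, use ordinary arithmetic. Give a false clause the factor $0$
and let all other factors be $1$. Then $Z$ is the number of satisfying
assignments.

For weighted {\sc MaxSAT}, use $\max$ as sum and $+$ as product. Give a true
clause $C$ the factor $2^nw(C)$, the $i$th variable when true the factor
$2^{i-1}$, and anything false the factor $0$. The lowest $n$ bits of
$W_r(\tau)$ spell out $\tau$, and the higher bits give the weight of
$\sat(\tau)$. So $Z$ displays both the optimum and an assignment attaining it.

\section{Recursion with a cache for {\sc MaxSAT} and {\sc \#SAT}}
\label{sec:dp}

For a set $S$ of inner assignments and an outer assignment $\gamma$ at $v$,
put
\[
  Z_v(S,\gamma)=\sum_{\alpha\in S}W_v(\alpha\gamma).
\]

\begin{lemma}\label{lem:product}
Let $v$ have children $a,b$, and let $\gamma$ be an outer assignment at $v$.
Let $P$ be a class at $a$ and $Q$ a class at $b$, and choose any $\alpha\in P$
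and $\beta\in Q$. Then the set
$PQ=\{\alpha'\beta':\alpha'\in P,\ \beta'\in Q\}$ lies in one class at $v$,
and
\[
  Z_v(PQ,\gamma)=Z_a(P,\beta\gamma)\cdot Z_b(Q,\alpha\gamma).
\]
\end{lemma}

\begin{proof}
Let $\alpha'\in P$ and $\beta'\in Q$. By \eqref{eq:union}, replacing $\alpha'$
by $\alpha$ within an assignment affects no variable or clause outside the
subtree of $a$. The same holds for $\beta'$, $\beta$ and $b$. Hence
$\alpha'\beta'$ is equivalent to $\alpha\beta$ at $v$. Since the two subtrees
are disjoint, we also get
\[
  W_v(\alpha'\beta'\gamma)
  =W_a(\alpha'\beta'\gamma)\cdot W_b(\alpha'\beta'\gamma)
  =W_a(\alpha'\beta\gamma)\cdot W_b(\alpha\beta'\gamma).
\]
Sum over $\alpha'$ and $\beta'$ and apply the distributive law.
\end{proof}

A \emph{table for $(v,\gamma)$} has one entry for each class $P$ at $v$. The
entry consists of some member of $P$, its \emph{representative}, and the value
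$Z_v(P,\gamma)$, even if this value is zero. We write $t[\alpha]$ for the
value in the entry of $t$ whose representative is equivalent to $\alpha$. To
\emph{insert} $(\alpha,z)$ into $t$ means to add $z$ to $t[\alpha]$ in the
semiring, or to create the entry $(\alpha,z)$ if there is no such entry yet.

Procedure~1 is the whole algorithm. Every node has a cache, initially empty,
and $0_v$ denotes the assignment that makes all of $X_v$ false.

\begin{center}
\begin{tabular}{|rl|}
\hline
\multicolumn{2}{|l|}{Procedure 1: $\Tab(v,\gamma)$}\\
\hline\hline
\multicolumn{2}{|l|}{\textbf{input:} a node $v$ and an outer assignment $\gamma$ at $v$}\\
\multicolumn{2}{|l|}{\textbf{output:} a table for $(v,\gamma)$}\\
\hline\hline
1. & \textbf{if} the cache of $v$ has a table under the key of $\gamma$ \textbf{then return} it\\
2. & $t\leftarrow$ empty table\\
3. & \textbf{if} $v$ is a leaf \textbf{then}\\
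4. & \quad insert $(\alpha,W_v(\alpha\gamma))$ into $t$ for each inner assignment $\alpha$ at $v$\\
5. & \textbf{else}, with $a,b$ the children of $v$,\\
6. & \quad \textbf{for} all representatives $\alpha$ in $\Tab(a,0_b\gamma)$ and $\beta$ in $\Tab(b,0_a\gamma)$ \textbf{do}\\
7. & \qquad insert $\bigl(\alpha\beta,\ \Tab(a,\beta\gamma)[\alpha]\cdot\Tab(b,\alpha\gamma)[\beta]\bigr)$ into $t$\\
8. & store $t$ in the cache of $v$ under the key of $\gamma$ and \textbf{return} $t$\\
\hline
\end{tabular}
\end{center}

The two calls in line 6 serve only to obtain one member of every class at $a$
and at $b$. Any other outer assignments would do there.

\begin{lemma}\label{lem:correct}
Every call $\Tab(v,\gamma)$ returns a table for $(v,\gamma)$.
\end{lemma}

\begin{proof}
We use induction on the height of $v$. First consider a call that gets past
line 1. At a leaf it follows the definition. At an internal node, by
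induction, line 6 selects exactly one pair $(\alpha,\beta)$ from each pair of
classes $(P,Q)$. By induction and Lemma~\ref{lem:product}, line 7 adds
$Z_v(PQ,\gamma)$ to the entry of the class containing $PQ$. The sets $PQ$
partition the inner assignments at $v$, so $t$ is a table for $(v,\gamma)$.

By \eqref{eq:union}, the truth values of the leaves in the subtree of $v$
depend on $\gamma$ only through its key. The same is then true of
$Z_v(\cdot,\gamma)$, so a table returned in line 1 is correct as well.
\end{proof}

\begin{theorem}\label{thm:main}
Let $F$ be a formula of size $s$ with $n$ variables and $m$ clauses. If a
branch decomposition of $F$ of $\ps$-width $k$ is supplied, then {\sc \#SAT}
and weighted {\sc MaxSAT} on $F$ can be solved in time $\bigoh(k^3s(m+n))$.
\end{theorem}

\begin{proof}
Call $\Tab$ at the root with the empty assignment. No clause lies outside
$\cC_r$, so there is a single class, and by Lemma~\ref{lem:correct} the value
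returned for it is $Z$.

At each of the $2(m+n)-1$ nodes at most $k$ calls get past line 1, one per
key. Each of them makes $\bigoh(k^2)$ insertions and direct recursive calls.
In total there are $\bigoh(k^3(m+n))$ calls and insertions.

Each takes time $\bigoh(s)$, apart from arithmetic. Indeed, we form an
assignment, find its key or its set $\sat(\cdot)\setminus\cC_v$ by scanning
$F$, and look this set up in a cache or a table. Caches and tables are kept as
binary tries on $m$-bit vectors, and tables are returned by reference.

All numbers have $\bigoh(m+n)$ bits, so additions and comparisons also take
time $\bigoh(s)$. There remain the multiplications for {\sc \#SAT}, at most
$k^3$ per node. If the subtrees of the children have $\ell_a$ and $\ell_b$
leaves, the operands are at most $2^{\ell_a}$ and $2^{\ell_b}$, and long
multiplication takes time $\bigoh(\ell_a\ell_b)$. Every pair of leaves has one
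lowest common ancestor, so the numbers $\ell_a\ell_b$ add up to
$\binom{m+n}{2}\le s(m+n)$.
\end{proof}

The same procedure attains the better bound of \cite{STV} for linear
decompositions.

\begin{theorem}\label{thm:linear}
If the decomposition in Theorem~\ref{thm:main} is linear, the running time is
$\bigoh(k^2s(m+n))$.
\end{theorem}

\begin{proof}
The root is called only once. Every other internal node has a child that is a
leaf, and a leaf has at most two classes. So the count of $\bigoh(k^3)$
operations per node in the previous proof drops to $\bigoh(k^2)$.
\end{proof}

The journal version \cite{STVjournal} states these bounds with $m$ in place of
$s$. Procedure~1 gives this too, if arithmetic is counted at unit cost. Except
when a variable leaf reads its own variable, an assignment is used only
through its set $\sat(\cdot)$. We may therefore pass these sets in place of
assignments and combine them by \eqref{eq:union} in time $\bigoh(m)$. The sets
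for single variables and the sets $\sat(0_v)$ are computed once, in total time
$\bigoh(m(m+n))$.

\section{Formulas having interval orderings}\label{sec:interval}

A linear order $<$ on the variables and clauses is an \emph{interval ordering}
if the following holds whenever a variable $x$ occurs in a clause $C$: every
variable $y$ with $x<y<C$ occurs in $C$, and $x$ occurs in every clause $D$
with $C<D<x$. For completeness we derive the application of
Theorem~\ref{thm:linear} given in \cite{STV}. The argument is a special case
of their bound in terms of induced matchings.

\begin{corollary}
Given an interval ordering of $F$, both {\sc \#SAT} and weighted {\sc MaxSAT}
can be solved in time $\bigoh(m^2(m+n)s)$.
\end{corollary}

\begin{proof}
Take the linear decomposition whose internal nodes correspond to the prefixes
of the ordering of length at least two. We show that its $\ps$-width is at
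most $m+1$. A leaf has at most two classes and two keys. At an internal node
$v$, consider either the clauses outside $\cC_v$ restricted to $X_v$, or the
clauses of $\cC_v$ restricted to the other variables. In both cases their
variable sets form a chain under inclusion. In the first case they are final
segments of $X_v$, and in the second they grow along the ordering.

Suppose an assignment of the variables in question falsifies some of these
restricted clauses, and let $C$ be a falsified one with the most variables.
Then the falsified ones are exactly those contained in $C$. So at most $m+1$
sets of falsified clauses occur, and Theorem~\ref{thm:linear} applies.
\end{proof}

As observed in \cite{STV}, the results of \cite{HH,Rafiey} find an interval
ordering, or show that none exists, in time $\bigoh((m+n)s)$. We add nothing
to that step.

\section{Conclusion}\label{sec:conclusion}

We have derived the theorem of S\ae{}ther, Telle and Vatshelle from one
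product formula and a count of cache misses. The two halves of the definition
of $\ps$-width have separate roles. One bounds the number of entries in a
table, and the other bounds the number of tables at a node.

Lemma~\ref{lem:correct} remains true if tables are dropped from the caches at
any time. Does this give a useful trade-off between time and space, as it does
for recursive conditioning? It would also be interesting to see which other
algorithms based on expectation from the outside become simpler when the
expectation is replaced by an actual partial solution.

\end{document}
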